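\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}

\begin{document}
\title[The basis problem for the Weil representation]{The basis problem for the Weil representation attached to an arbitrary genus of lattices}
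\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the span of the vector-valued theta series with harmonic coefficients attached to any genus of positive definite even lattices of rank at least four. A cusp form lies in this span if and only if its primitive Fourier coefficients vanish at every index that is not locally primitively represented. There is no restriction on the level, the discriminant form, or the parity of the rank. We deduce that the theta series yield all cusp forms, for every degree of the harmonic polynomials, exactly when the lattices split a hyperbolic plane at every prime. We give applications to scalar forms of arbitrary level and to Jacobi forms of arbitrary index.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide which modular forms for a Weil representation are linear combinations of the theta series of a given genus of lattices. We treat every genus of positive definite even lattices of rank $m\geq 4$, in integral and half-integral weight alike. The method is to compare two transforms of the Fourier coefficients of a cusp form. One has restricted support when the form is a combination of theta series, and the other has complementary support when the form is orthogonal to all theta series.

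Generating modular forms by theta series is the \emph{basis problem} of Hecke and Eichler. For quaternion orders it was solved by Eichler \cite{Eichler} and Hijikata--Pizer--Shemanske \cite{HPS}. The version in which the genus is prescribed was taken up for scalar forms by Waldspurger \cite{Waldspurger} and, in squarefree level, by B\"ocherer \cite{Bocherer}. See also \cite{BKS} for Siegel modular forms and \cite{Arakawa} for Jacobi forms. The closest earlier result known to us is due to M\"uller \cite{Muller}. Using the doubling method, he proved that the vector-valued theta series of a genus yield all cusp forms for its Weil representation, provided that $m$ is even, that $m>6$, and that the lattices split a hyperbolic plane over $\ZZ_p$ for every $p$. This leaves out odd rank, small rank, and all genera that fail the local hypothesis, such as the maximal quaternion orders with which the subject began.

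Our answer is as follows. Let $L$ be a lattice in the genus, with dual $L'$, and let $f$ be a cusp form of weight $m/2+h$ with Fourier coefficients $a_f(n,\gamma)$, where $\gamma\in L'/L$. Define the \emph{primitive coefficients} of $f$ by
\[
a_f^*(n,\gamma)=\sum_{j\geq 1}\mu(j)j^h\sum_{j\delta=\gamma}a_f(n/j^2,\delta).
\]
For a theta series with a harmonic polynomial of degree $h$, this is a sum over the primitive dual vectors of norm $n$ and class $\gamma$. It therefore vanishes if such vectors fail to exist over some $\ZZ_p$. These local conditions are described in Section \ref{s:local}. Theorem \ref{t:main} says that every cusp form satisfying them is a combination of theta series from the genus.

The proof occupies Section \ref{s:span}. We apply the Siegel--Weil formula to the orthogonal complement of a single vector. This produces a unary theta series times an Eisenstein series, and we unfold its Petersson product with $f$ as in Shimura's work on the symmetric square \cite{Shimura75}. If $f$ is orthogonal to all theta series, we find that
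\[
\sum_{j\geq 1}a_f(j^2n,j\gamma)\,j^{-(m+h-2)}=0
\]
at every locally primitively represented $(n,\gamma)$, the sum being understood as a limit when $m=4$. Reading off the vanishing of a form from sums along the multiples of a lattice vector is familiar from Bruinier's converse theorem \cite[Ch.~5]{Bruinier}. The main difficulty is that for a general genus we learn nothing at the remaining indices. There we only know that $a_f^*$ vanishes. Proposition \ref{p:positivity} joins the two pieces of information. It shows that the two transforms are nearly inverse adjoints in a Hilbert space which, by Deligne's bound, only just contains the coefficients of $f$.

In Section \ref{s:split} we show that M\"uller's local hypothesis suffices in every rank $m\geq 4$, and that it is also necessary (Corollary \ref{c:split}). We then span $S_k(\Gamma_0(N))$ for arbitrary $N$, oldforms included, by the theta series of one genus, and we span the Jacobi cusp forms of any index by theta series of unimodular lattices. We do not treat rank three, where there is a further obstruction of a global nature (Remark \ref{r:ternary}).

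\emph{Notation and terminology}: We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $y=\Im\tau$. Lattices over $\ZZ$ are even and positive definite, with quadratic form $Q(x)=(x,x)/2$. For a finite set $\Sigma$ of primes, $\NN_\Sigma$ is the set of positive integers with all prime factors in $\Sigma$, and $\NN^\Sigma$ is the set of those with no prime factor in $\Sigma$.

\section{Theta Series and the Weil Representation}
\label{s:theta}

We fix a lattice $L$ of rank $m\geq 4$ and an integer $h\geq 0$, and put
\[
D=L'/L,\qquad k=\frac m2+h,\qquad s_0=m+h-2.
\]
Note that $s_0=2k-2-h$, and that $s_0\geq k$ with equality only for $m=4$. The group $D$ carries the quadratic form $Q\colon D\to\QQ/\ZZ$. The standard generators $T$ and $S$ of the metaplectic group $\Mp_2(\ZZ)$ act on the orthonormal basis $(\fe_\gamma)_{\gamma\in D}$ of $\CC[D]$ by
\[
\rho_D(T)\fe_\gamma=e(Q(\gamma))\fe_\gamma,\qquad
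\rho_D(S)\fe_\gamma=\frac{e(-m/8)}{\sqrt{|D|}}\sum_{\delta\in D}e(-(\gamma,\delta))\fe_\delta.
\]
This is the Weil representation, normalized as in \cite{Borcherds98}. It is unitary. For $g=(g_0,\phi)\in\Mp_2(\ZZ)$ we write $(f|_kg)(\tau)=\phi(\tau)^{-2k}f(g_0\tau)$.

\begin{dfn}
The space $M_k(\rho_D)$ consists of the holomorphic $\CC[D]$-valued functions $f$ on the upper half plane which satisfy $f|_kg=\rho_D(g)f$ for all $g\in\Mp_2(\ZZ)$ and have an expansion
\[
f=\sum_{\gamma\in D}\ \sum_{\substack{n\in Q(\gamma)+\ZZ\\ n\geq 0}}a_f(n,\gamma)\,q^n\fe_\gamma .
\]
The subspace $S_k(\rho_D)$ of cusp forms is defined by the vanishing of all $a_f(0,\gamma)$. We write $f_\gamma$ for the components of $f$, and set $a_f(n,\gamma)=0$ if $n\notin Q(\gamma)+\ZZ$.
\end{dfn}

The transformation law under $S^2$ gives
\begin{equation}
\label{eq:parity}
a_f(n,-\gamma)=(-1)^ha_f(n,\gamma).
\end{equation}
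The Petersson product $\langle f,G\rangle$ is the integral of $\sum_\gamma f_\gamma\overline{G_\gamma}\,y^{k-2}\,dx\,dy$ over a fundamental domain for $\SL_2(\ZZ)$. It is defined whenever $f$ is a cusp form and $G$ is a smooth function of moderate growth with the same transformation law.

\begin{dfn}
A \emph{marked lattice} for $L$ is a lattice $M$ of rank $m$ together with an isometry $M'/M\to D$, written $x\mapsto[x]$.
\end{dfn}

By \cite[Cor.~1.9.4]{Nikulin}, the lattices that admit a marking are exactly those in the genus of $L$. If $M$ is a marked lattice and $P$ is a homogeneous polynomial of degree $h$ on $M\otimes\RR$, put
\[
\theta_{M,P}(\tau)=\sum_{x\in M'}\bigl(e^{-\Delta/8\pi y}P\bigr)(x)\,q^{Q(x)}\fe_{[x]},
\]
where $\Delta$ is the Laplacian. This function satisfies $\theta_{M,P}|_kg=\rho_D(g)\theta_{M,P}$, as does its analogue in any rank \cite[Thm.~4.1]{Borcherds98}. If $P$ is harmonic then $\theta_{M,P}$ lies in $M_k(\rho_D)$, and it is a cusp form when $h>0$.

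\begin{dfn}
Let $\Theta_k\subset M_k(\rho_D)$ be the span of the $\theta_{M,P}$, as $M$ runs over the marked lattices for $L$ and $P$ over the homogeneous harmonic polynomials of degree $h$.
\end{dfn}

It will be convenient to test against polynomials that are not harmonic.

\begin{lem}
\label{l:nonharmonic}
If $f\in S_k(\rho_D)$ is orthogonal to $\Theta_k$, then $\langle f,\theta_{M,P}\rangle=0$ for every marked lattice $M$ and every homogeneous polynomial $P$ of degree $h$.
\end{lem}

\begin{proof}
Write $P=P_0+(x,x)P_1$, with $P_0$ harmonic and $P_1$ homogeneous of degree $h-2$. With $c=1/8\pi y$ we have
\[
e^{-c\Delta}\bigl((x,x)P_1\bigr)=\bigl((x,x)-4c(k-2)-4c^2\Delta\bigr)e^{-c\Delta}P_1 .
\]
Termwise differentiation then gives
\[
\pi i\,\theta_{M,(x,x)P_1}=\Bigl(\frac{\partial}{\partial\tau}+\frac{k-2}{2iy}\Bigr)\theta_{M,P_1}.
\]
By Stokes' theorem, the image of this raising operator is orthogonal to holomorphic cusp forms. Hence $\langle f,\theta_{M,P}\rangle=\langle f,\theta_{M,P_0}\rangle=0$.
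\end{proof}

For a lattice $K$ of rank $r$, and for $\Re s$ large, define
\[
E_K(\tau,s)=\sum_{g\in\langle T,S^2\rangle\backslash\Mp_2(\ZZ)}\bigl(y^s|_{r/2}\,g\bigr)\,\rho_{K'/K}(g)^{-1}\fe_0 .
\]
This series continues meromorphically in $s$. Away from its poles it has moderate growth in $\tau$, locally uniformly in $s$. We use the following case of the Siegel--Weil formula for anisotropic spaces.

\begin{thm}[{\cite{KudlaRallis}; \cite[Thm.~4.1]{Kudla}}]
\label{t:SW}
If $r\geq 3$, then $E_K(\tau,s)$ is holomorphic at $s=0$, and $E_K(\tau,0)$ is a weighted average of the series $\theta_{K_1,1}$ over the marked lattices $K_1$ for $K$.
\end{thm}

\section{Primitive Coefficients and Local Conditions}
\label{s:local}

We next describe the linear relations that all theta series of the genus satisfy. Let
\[
\cI=\{(n,\gamma):\gamma\in D,\ n\in Q(\gamma)+\ZZ,\ n>0\}
\]
be the set of indices. Positive integers act on $\cI$ by $j\cdot(n,\gamma)=(j^2n,j\gamma)$. For a function $a$ on $\cI$, put
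\[
(U_ja)(\xi)=a(j\cdot\xi),\qquad (V_ja)(\xi)=\sum_{\eta\in\cI,\ j\cdot\eta=\xi}a(\eta).
\]
Then $U_iU_j=U_{ij}$ and $V_iV_j=V_{ij}$. The numbers $n$ have bounded denominators, so for a given $\xi$ the sum defining $(V_ja)(\xi)$ is empty for all large $j$.

\begin{lem}
\label{l:commute}
If $j$ is prime to $u|D|$, then $U_jV_u=V_uU_j$.
\end{lem}

\begin{proof}
Let $\xi=(n,\gamma)$. We must show that $j$ maps the solutions of $u\cdot\eta=\xi$ bijectively to the solutions of $u\cdot\eta=j\cdot\xi$. The map is injective because $j$ is invertible on $D$. A solution of the second equation has the form $(j^2n/u^2,j\delta)$ with $u\delta=\gamma$. The element $n/u^2-Q(\delta)$ of $\QQ/\ZZ$ is killed by both $j^2$ and $u^2$, so $(n/u^2,\delta)\in\cI$.
\end{proof}

\begin{dfn}
The \emph{primitive coefficients} of $f\in M_k(\rho_D)$ are the values on $\cI$ of
\[
a_f^*=\sum_{j\geq 1}\mu(j)j^h\,V_ja_f .
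\]
\end{dfn}

The same inversion is used to pass from Heegner divisors to primitive ones, as in \cite{BruinierMoller}. Each nonzero vector of $M'$ is a positive multiple of a unique primitive vector. So for $f=\theta_{M,P}$ with $P$ harmonic we have
\begin{equation}
\label{eq:primitive}
a_f^*(n,\gamma)=\sum_{\substack{v\in M'\ \text{primitive}\\ Q(v)=n,\ [v]=\gamma}}P(v).
\end{equation}

For a prime $p$, write $L_p=L\otimes\ZZ_p$. We identify $D_p=L_p'/L_p$ with the $p$-part of $D$, and write $\gamma_p$ for the $p$-part of $\gamma\in D$.

\begin{dfn}
Let $\cR_p$ be the set of $(n,\gamma)\in\cI$ for which there is a vector $x\in L_p'\smallsetminus pL_p'$ with $Q(x)=n$, whose class is carried to $\gamma_p$ by an isometry of $D_p$. An index is \emph{locally primitively represented} if it lies in $\cR=\bigcap_p\cR_p$.
\end{dfn}

Multiplying $x$ by a unit of $\ZZ_p$, we see that
\begin{equation}
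\label{eq:units}
j\cdot\xi\in\cR_p\iff\xi\in\cR_p\qquad\text{if }p\nmid j.
\end{equation}

\begin{lem}
\label{l:localglobal}
An index $(n,\gamma)$ lies in $\cR$ if and only if there are a marked lattice $M$ and a primitive vector $v\in M'$ with $Q(v)=n$ and $[v]=\gamma$.
\end{lem}

\begin{proof}
If $M$ and $v$ exist, then $(n,\gamma)\in\cR$ because $M_p\cong L_p$ for all $p$. Conversely, let $x_p$ be local vectors as in the definition. By the Hasse--Minkowski theorem there is a $v\in L\otimes\QQ$ with $Q(v)=n$, and we may take $x_p=v$ for almost all $p$. By Witt's theorem there are isometries $g_p$ of $L\otimes\QQ_p$, almost all equal to the identity, with $g_px_p=v$. Let $M$ be the lattice with $M_p=g_pL_p$ for all $p$. Then $v$ is primitive in $M'$. The maps $g_p^{-1}$, followed by the given isometries of the $D_p$, define a marking with $[v]=\gamma$.
\end{proof}

We say that $L_p$ is \emph{split} if it has the hyperbolic plane $(\ZZ_p^2,x_1x_2)$ as an orthogonal summand.

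\begin{lem}
\label{l:split}
The following are equivalent:
\begin{itemize}
\item[(i)] $L_p$ is split;
\item[(ii)] $\cR_p=\cI$;
\item[(iii)] $(p,0)\in\cR_p$;
\item[(iv)] there is an $x\in L_p\smallsetminus pL_p'$ with $Q(x)\in p\ZZ_p$.
\end{itemize}
They hold whenever $m-\dim_{\FF_p}D/pD\geq 3$, and in particular whenever $p\nmid|D|$.
\end{lem}

\begin{proof}
Suppose that $L_p=(\ZZ_pe_1+\ZZ_pe_2)\oplus L_1$, with $Q(e_1)=Q(e_2)=0$ and $(e_1,e_2)=1$. Given $(n,\gamma)\in\cI$, lift $\gamma_p$ to $z\in L_1'$. Then $n-Q(z)\in\ZZ_p$, and the vector $e_1+(n-Q(z))e_2+z$ shows that $(n,\gamma)\in\cR_p$. So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv).

If $x$ is as in (iv), choose $z\in L_p$ with $(x,z)=1$. By Hensel's lemma, $Q(x+tz)=Q(x)+t+t^2Q(z)$ has a root $t\in p\ZZ_p$. Then $x+tz$ and $z$ span a hyperbolic plane, which is an orthogonal summand because it is unimodular. This gives (i).

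Finally, the bilinear form on $L/pL$ has rank $m-\dim_{\FF_p}D/pD$. If this is at least $3$, then $Q$ has a nontrivial zero on a complement of the radical, by the Chevalley--Warning theorem. This gives (iv).
\end{proof}

Thus only finitely many primes impose conditions, and the others can be dropped from the M\"obius inversion.

\begin{lem}
\label{l:finiteinversion}
Let $\Sigma$ be a finite set of primes containing those that divide $|D|$, and let $f\in M_k(\rho_D)$. Then $a_f^*$ is supported on $\cR$ if and only if the function
\[
a_f^\flat=\sum_{u\in\NN_\Sigma}\mu(u)u^h\,V_ua_f
\]
is supported on $\cR$.
\end{lem}

\begin{proof}
We have $a_f^*=\sum_{j\in\NN^\Sigma}\mu(j)j^hV_ja_f^\flat$ and $a_f^\flat=\sum_{j\in\NN^\Sigma}j^hV_ja_f^*$. By \eqref{eq:units} and Lemma \ref{l:split}, $j\cdot\cR\subset\cR$ for $j\in\NN^\Sigma$. So these operators $V_j$ preserve the property of being supported on $\cR$.
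\end{proof}

\begin{ex}
\label{ex:quaternion}
Let $L$ be a maximal order in the definite quaternion algebra of prime discriminant $p$, with $Q$ the reduced norm. Then $D$ is the anisotropic plane over $\FF_p$, and $\cR$ consists of all indices except the $(pr,0)$ with $r\geq 1$. By Lemma \ref{l:finiteinversion}, $a_f^*$ is supported on $\cR$ if and only if
\[
a_f(pr,0)=p^h\sum_{\gamma\in D}a_f(r/p,\gamma)\qquad\text{for all }r\geq 1.
\]
Here $f_0|_kS=-p^{-1}\sum_\gamma f_\gamma$ and $h=k-2$. So for a cusp form the condition reads $f_0|U(p)=-p^{k/2-1}f_0|W_p$, in terms of the classical Hecke and Fricke operators. This is the Atkin--Lehner relation satisfied by the new forms of level $p$, which are the forms that appear in Eichler's theorem \cite{Eichler}.
\end{ex}

\section{The span of the theta series}
\label{s:span}

We now prove that the conditions of Section \ref{s:local} cut out $\Theta_k$. Throughout this section, $N$ is a fixed multiple of $4|D|$. In particular $Nn\in\ZZ$ for all $(n,\gamma)\in\cI$.

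\subsection{Fourier coefficients in a square class}

The representation $\rho_D$ is trivial on $\Gamma(N)$, lifted to $\Mp_2(\ZZ)$ by the theta multiplier (see \cite{Borcherds00}). So for $f\in S_k(\rho_D)$, each function $f_\gamma(N\tau)$ lies in
\[
S_k(\Gamma_1(N^2))=\bigoplus_\chi S_k(N^2,\chi).
\]
Each summand has a basis of simultaneous eigenforms for the Hecke operators at the primes not dividing $N$. We need the following facts about such an eigenform $g=\sum_{r\geq 1} b(r)q^r$. Recall that $k\geq 2$, and that $k\geq 5/2$ if $k\notin\ZZ$. Let $t$ be a squarefree positive integer.

\begin{itemize}
\item[(a)] We have $b(tj^2)\ll_{g,t,\veps}j^{k-1+\veps}$ for $j\geq 1$. For $k\in\ZZ$ this is Deligne's bound \cite{Deligne}. For $k\notin\ZZ$ it follows by M\"obius inversion from Deligne's bound for the $t$-th Shimura lift of $g$, which is a cusp form of weight $2k-1$ (\cite{Shimura73}, \cite{Niwa}, \cite{Cipra}).

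\item[(b)] There is a multiplicative function $\kappa$ on the integers prime to $Nt$ such that $b(rj^2)=\kappa(j)b(r)$ whenever $r/t$ is the square of an integer and $j$ is prime to $Nr$. For $k\in\ZZ$, $\kappa(j)$ is the eigenvalue of $T(j^2)$. For $k\notin\ZZ$ this follows from the formula for $T(p^2)$ in \cite[Thm.~1.7]{Shimura73}.

\item[(c)] If $k\in\ZZ$ and $\psi$ is a Dirichlet character modulo $N$, then the Rankin--Selberg $L$-function $L^\Sigma(s,g\times(g\otimes\psi))$ has no zero at $s=k$ \cite{Shahidi}. It has a pole there if $\chi\psi$ is principal. Here $\Sigma$ is any finite set of primes containing those dividing $N$, and the Euler factors at $\Sigma$ are omitted.
\end{itemize}

By (a), the coefficients of $f\in S_k(\rho_D)$ satisfy
\begin{equation}
\label{eq:bound}
a_f(n,\gamma)\ll_\veps n^{(k-1)/2+\veps}
\end{equation}
as $n$ runs over a fixed class in $\QQ^\times/\QQ^{\times2}$. Hence for each $\xi\in\cI$ the series
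\[
F_f(\xi,s)=\sum_{j\geq 1}a_f(j\cdot\xi)\,j^{-s}
\]
converges absolutely for $\Re s>k$.

To separate the eigenforms that contribute to $f$, we use a standard variant of Dedekind's lemma.

\begin{lem}
\label{l:independence}
Let $\lambda_1,\dots,\lambda_r$ be multiplicative functions on $\NN^\Sigma$. Suppose that any two of them differ at powers of infinitely many primes. Then they are linearly independent.
\end{lem}

\begin{proof}
We show by induction on $r$ that they are independent on $\NN^{\Sigma'}$ for every finite $\Sigma'\supset\Sigma$. Suppose that $\sum c_i\lambda_i=0$ on $\NN^{\Sigma'}$. Given $l<r$, choose a power $p^a$ of a prime $p\notin\Sigma'$ with $\lambda_l(p^a)\neq\lambda_r(p^a)$. Then $\sum_{i<r}c_i(\lambda_i(p^a)-\lambda_r(p^a))\lambda_i$ vanishes on $\NN^{\Sigma'\cup\{p\}}$, so $c_l=0$. Evaluating at $1$ now gives $c_r=0$.
\end{proof}

For a positive rational number $n_0$ and a finite set of primes $\Sigma$, put
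\[
X(n_0,\Sigma)=\{(n,\gamma)\in\cI: n=n_0u_1^2/u_2^2\text{ for some }u_1,u_2\in\NN_\Sigma\}.
\]
For $u\in\NN_\Sigma$, an index $\xi$ lies in this set if and only if $u\cdot\xi$ does. So $U_u$ and $V_u$ act on functions on $X(n_0,\Sigma)$.

\begin{prop}
\label{p:separation}
Let $f\in S_k(\rho_D)$ and $(n_0,\gamma_0)\in\cI$. There are a finite set $\Sigma$ containing the primes dividing $N$, linearly independent multiplicative functions $\lambda_1,\dots,\lambda_r$ on $\NN^\Sigma$, and functions $A_1,\dots,A_r$ on $X=X(n_0,\Sigma)$, such that:
\begin{itemize}
\item[(i)] $a_f(j\cdot\xi)=\sum_i\lambda_i(j)A_i(\xi)$ for all $j\in\NN^\Sigma$ and $\xi\in X$;
\item[(ii)] $\lambda_i(j)\ll_\veps j^{k-1+\veps}$ and $A_i(n,\gamma)\ll_\veps n^{(k-1)/2+\veps}$;
\item[(iii)] for every finite $\Sigma'\supset\Sigma$, the function $L_i^{\Sigma'}(s)=\sum_{j\in\NN^{\Sigma'}}\lambda_i(j)j^{-s}$ stays bounded away from $0$ as $s\to s_0^+$.
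\end{itemize}
\end{prop}

\begin{proof}
Let $t$ be the squarefree part of $Nn_0$. For $\gamma\in D$ and a Dirichlet character $\psi$ modulo $N$, put
\[
g_{\gamma,\psi}(\tau)=\frac1{\varphi(N)}\sum_{c\in(\ZZ/N\ZZ)^\times}\overline{\psi(c)}\,f_{c\gamma}(N\tau).
\]
Then $f_{j\gamma}(N\tau)=\sum_\psi\psi(j)g_{\gamma,\psi}(\tau)$ for $j$ prime to $N$. Expand the $g_{\gamma,\psi}$ in a basis of eigenforms, and take the coefficient of $q^{Nnj^2}$. By (b), we get a formula as in (i) for any $\Sigma$ containing the primes dividing $N$ and $Nn_0$. The multiplicative functions in it are among the finitely many products $\psi\kappa$, and they do not depend on $\Sigma$ except through their domain.

We discard the eigenforms with $b(tj^2)=0$ for all $j$, since they contribute nothing. For each remaining one, choose $r_1=tj_1^2$ with $b(r_1)\neq0$, and add the primes dividing $r_1$ to $\Sigma$. Then $\kappa(j)=b(r_1j^2)/b(r_1)$ on $\NN^\Sigma$, and (a) gives the bound on $\lambda_i$. In view of this bound, we may enlarge $\Sigma$ so that
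\begin{equation}
\label{eq:eulerfactor}
\sum_{a\geq1}|\lambda_i(p^a)|\,p^{-ak}<1\qquad\text{for all }p\notin\Sigma.
\end{equation}
After one more enlargement, any two of the functions either agree on $\NN^\Sigma$ or differ at powers of infinitely many primes. We collect the equal ones, and Lemma \ref{l:independence} gives linear independence. It follows from (i) that each $A_i$ is a finite linear combination of the functions $U_ja_f$. So \eqref{eq:bound} gives the bound on $A_i$.

It remains to prove (iii). If $m\geq5$, then $s_0>k$. The Euler product of $L_i^{\Sigma'}$ converges absolutely at $s_0$, and no factor vanishes, by \eqref{eq:eulerfactor}. If $m=4$, then $s_0=k$ is an integer. Write $\lambda_i=\psi\kappa$, where $\kappa$ comes from $g\in S_k(N^2,\chi)$. If $\alpha$ and $\beta$ are the roots of the Hecke polynomial of $g$ at $p$, then $\alpha\beta=\chi(p)p^{k-1}$ and
\[
\sum_{a\geq0}\kappa(p^a)Y^a=\frac{1+\alpha\beta Y}{(1-\alpha^2Y)(1-\beta^2Y)}.
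\]
Therefore
\[
L_i^{\Sigma'}(s)=\frac{L^{\Sigma'}(s,g\times(g\otimes\psi))}{L^{\Sigma'}(s-k+1,\chi\psi)\,L^{\Sigma'}(2s-2k+2,\chi^2\psi^2)}.
\]
The denominator is holomorphic at $s=k$, except for a simple pole when $\chi\psi$ is principal. By (c), the quotient has no zero at $s=k$.
\end{proof}

\subsection{Computation of a Petersson product}

\begin{prop}
\label{p:unfolding}
If $f\in S_k(\rho_D)$ is orthogonal to $\Theta_k$, then
\[
\lim_{s\to s_0^+}F_f(\xi,s)=0\qquad\text{for every }\xi\in\cR.
\]
\end{prop}

\begin{proof}
Let $\xi=(n,\gamma)$, and choose $M$ and $v$ as in Lemma \ref{l:localglobal}. Put $B=M\cap\QQ v$ and $K=M\cap v^\perp$, so that
\[
B\oplus K\subset M\subset M'\subset B'\oplus K'.
\]
Define a linear map $\Pi\colon\CC[B'/B]\otimes\CC[K'/K]\to\CC[D]$ by sending $\fe_x\otimes\fe_z$ to $\fe_{[x+z]}$ if $x+z\in M'$, and to $0$ otherwise. This is the usual map attached to an overlattice, and it intertwines the Weil representations.

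Let $P(x)=(x,v)^h/(2n)^{h/2}$. Then $e^{-\Delta/8\pi y}P$ depends only on the component of $x$ along $v$. Hence
\[
\theta_{M,P}=\Pi(\theta_{B,P}\otimes\theta_{K,1}).
\]
Now let $K_1$ be any marked lattice for $K$. Let $M_1\subset B'\oplus K_1'$ be the preimage, under the marking, of the isotropic subgroup $M/(B\oplus K)$. Its dual is the preimage of $M'/(B\oplus K)$. So $M_1$ is a marked lattice for $L$, and $\theta_{M_1,P}=\Pi(\theta_{B,P}\otimes\theta_{K_1,1})$. Since $K$ has rank $m-1\geq3$, Theorem \ref{t:SW} and Lemma \ref{l:nonharmonic} show that the meromorphic function
\[
I(s)=\bigl\langle f,\Pi(\theta_{B,P}\otimes E_K(\cdot,\bar s))\bigr\rangle
\]
is holomorphic at $s=0$ and vanishes there.

For $\Re s$ large we unfold the Eisenstein series. This replaces $E_K$ by $y^{\bar s}\fe_0$, and the fundamental domain by a vertical strip of width one. As $v$ is primitive in $M'$, we have $M'\cap\QQ v=\ZZ v$, and so
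\[
\Pi(\theta_{B,P}\otimes\fe_0)=(8\pi y)^{-h/2}\sum_{j\in\ZZ}H_h\bigl(j\sqrt{4\pi ny}\bigr)\,q^{j^2n}\fe_{j\gamma}.
\]
Here $H_h(r)=(-1)^he^{r^2}(d/dr)^he^{-r^2}$ is the Hermite polynomial. The term $j=0$ contributes nothing because $f$ is cuspidal. By \eqref{eq:parity}, the terms $j$ and $-j$ contribute equally. Thus
\[
I(s)=2(8\pi)^{-h/2}\sum_{j\geq1}a_f(j\cdot\xi)\int_0^\infty H_h\bigl(j\sqrt{4\pi ny}\bigr)e^{-4\pi j^2ny}\,y^{k-h/2+s-1}\frac{dy}y .
\]
Put $\sigma=s_0+2s$, so that $k-h/2+s-1=\sigma/2$. The substitution $r=j\sqrt{4\pi ny}$ gives
\begin{equation}
\label{eq:unfolded}
I(s)=4(8\pi)^{-h/2}(4\pi n)^{-\sigma/2}J(\sigma)\,F_f(\xi,\sigma),
\end{equation}
where $h$ integrations by parts show that, for $\Re\sigma>h$,
\[
J(\sigma)=\int_0^\infty H_h(r)e^{-r^2}r^{\sigma-1}\,dr=\frac12(\sigma-1)\cdots(\sigma-h)\,\Gamma\Bigl(\frac{\sigma-h}2\Bigr).
\]
The right side of \eqref{eq:unfolded} is holomorphic for $\Re s>0$, so the identity holds on that half plane. Since $s_0>h$, we have $J(s_0)>0$. Letting $s\to0^+$ completes the proof.
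\end{proof}

\subsection{The primes dividing the level}

Fix $n_0$ and $\Sigma$, and let $X=X(n_0,\Sigma)$. Let $A$ be a function on $X$ such that
\begin{equation}
\label{eq:tempered}
A(n,\gamma)\ll_\veps n^{(k-1)/2+\veps}\qquad\text{for every }\veps>0.
\end{equation}
We define
\[
A^\flat=\sum_{u\in\NN_\Sigma}\mu(u)u^h\,V_uA,\qquad A^\sharp_s=\sum_{u\in\NN_\Sigma}u^{-s}\,U_uA .
\]
The first sum is finite. Because $\Sigma$ is finite, the second converges pointwise for $s>k-1$, and it is continuous in $s$ there.

\begin{prop}
\label{p:positivity}
If $A$ satisfies \eqref{eq:tempered}, and if $A^\flat$ and $A^\sharp_{s_0}$ have disjoint supports, then $A=0$.
\end{prop}

\begin{proof}
For $0<\delta\leq1/2$, put $w=k-1+\delta$. Let $\cH_\delta$ be the Hilbert space of functions on $X$ with inner product
\[
(A_1,A_2)_\delta=\sum_{(n,\gamma)\in X}A_1(n,\gamma)\overline{A_2(n,\gamma)}\,n^{-w}.
\]
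The integers $Nn$ that occur involve only finitely many primes, so $\sum_X n^{-\delta/2}$ converges. By \eqref{eq:tempered}, it follows that $A\in\cH_\delta$ for every $\delta>0$.

The fibres of the map $\xi\mapsto u\cdot\xi$ have at most $|D|$ elements. So on $\cH_\delta$ we have
\[
\|U_u\|\leq|D|^{1/2}u^w,\qquad (V_uA_1,A_2)_\delta=u^{-2w}(A_1,U_uA_2)_\delta .
\]
Since $w-s_0=1-m/2+\delta\leq-1/2$, the series $\sum_{u\in\NN_\Sigma}u^{-s_0}U_u$ converges absolutely in operator norm. Since $h-2w=-s_0-2\delta$, the adjoint of $A\mapsto A^\flat$ is $\sum_{d\in\NN_\Sigma}\mu(d)d^{-s_0-2\delta}U_d$. The product of these two operators is
\[
\sum_{u\in\NN_\Sigma}u^{-s_0}\prod_{p\mid u}\bigl(1-p^{-2\delta}\bigr)\,U_u=1+R_\delta,
\]
where $R_\delta$ collects the terms with $u>1$. We have
\[
\|R_\delta\|\leq|D|^{1/2}\,\max_{p\in\Sigma}\bigl(1-p^{-2\delta}\bigr)\sum_{u\in\NN_\Sigma}u^{-1/2},
\]
which is less than $1$ for small $\delta$. For such a $\delta$, the hypothesis on supports gives
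\[
0=\bigl|(A^\flat,A^\sharp_{s_0})_\delta\bigr|=\bigl|(A,A+R_\delta A)_\delta\bigr|\geq(1-\|R_\delta\|)\,(A,A)_\delta .
\]
Hence $A=0$.
\end{proof}

\subsection{Solution of the basis problem}

\begin{thm}
\label{t:main}
Let $L$ be a positive definite even lattice of rank $m\geq4$ with discriminant form $D$. Let $h\geq0$ be an integer and $k=m/2+h$. A form $f\in M_k(\rho_D)$ lies in $\Theta_k$ if and only if
\begin{itemize}
\item[(i)] $a_f(0,\gamma)=0$ for all $\gamma\neq0$, and also $a_f(0,0)=0$ if $h>0$;
\item[(ii)] $a_f^*(n,\gamma)=0$ for every $(n,\gamma)\in\cI$ that is not locally primitively represented.
\end{itemize}
\end{thm}

\begin{proof}
The series $\theta_{M,P}$ with $P$ harmonic satisfy (i), as their constant term is $P(0)\fe_0$. They satisfy (ii) by \eqref{eq:primitive} and Lemma \ref{l:localglobal}.

Conversely, suppose that $f$ satisfies (i) and (ii). We may subtract elements of $\Theta_k$ from $f$. Subtracting $a_f(0,0)\theta_{L,1}$ if $h=0$, we may assume that $f$ is a cusp form. Subtracting an orthogonal projection, we may also assume that $f$ is orthogonal to $\Theta_k\cap S_k(\rho_D)$.

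Then $f$ is orthogonal to all of $\Theta_k$. This is clear for $h>0$. For $h=0$, the difference of any two series $\theta_{M,1}$ is cuspidal, so $\langle f,\theta_{M,1}\rangle$ does not depend on $M$. By Theorem \ref{t:SW} it equals $\langle f,E_L(\cdot,0)\rangle$. This is zero, because unfolding shows that $\langle f,E_L(\cdot,\bar s)\rangle$ vanishes identically.

We will show that $f=0$. Fix $\xi_0=(n_0,\gamma_0)\in\cI$, and let $\Sigma$, $X$, $\lambda_i$ and $A_i$ be as in Proposition \ref{p:separation}. By \eqref{eq:units} and Lemma \ref{l:split},
\begin{equation}
\label{eq:invariance}
j\cdot\xi\in\cR\iff\xi\in\cR\qquad\text{for }j\in\NN^\Sigma.
\end{equation}

First let $\xi\in X\smallsetminus\cR$. For $j\in\NN^\Sigma$ we have $a_f^\flat(j\cdot\xi)=0$, by (ii), Lemma \ref{l:finiteinversion} and \eqref{eq:invariance}. By Lemma \ref{l:commute},
\[
0=a_f^\flat(j\cdot\xi)=\sum_{u\in\NN_\Sigma}\mu(u)u^h\,(V_uU_ja_f)(\xi)=\sum_i\lambda_i(j)A_i^\flat(\xi).
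\]
The $\lambda_i$ are linearly independent, so $A_i^\flat(\xi)=0$ for every $i$.

Next let $\xi\in X\cap\cR$. Choose $j_1,\dots,j_r\in\NN^\Sigma$ such that the matrix $(\lambda_i(j_l))$ is invertible. Let $c=j_1\cdots j_r$, and let $\Sigma'$ consist of $\Sigma$ and the primes dividing $c$. For $s>k$ and $1\leq l\leq r$, we have
\begin{align*}
\sum_{d\mid c}\mu(d)d^{-s}F_f(dj_l\cdot\xi,s)
&=\sum_{j\in\NN^{\Sigma'}}\ \sum_{u\in\NN_\Sigma}a_f(jj_lu\cdot\xi)\,(ju)^{-s}\\
&=\sum_i\lambda_i(j_l)\,L_i^{\Sigma'}(s)\,(A_i)^\sharp_s(\xi).
\end{align*}
The indices $dj_l\cdot\xi$ lie in $\cR$ by \eqref{eq:invariance}. So the left side tends to $0$ as $s\to s_0^+$, by Proposition \ref{p:unfolding}. Inverting the matrix, we see that $L_i^{\Sigma'}(s)(A_i)^\sharp_s(\xi)\to0$ for each $i$. By part (iii) of Proposition \ref{p:separation}, this forces $(A_i)^\sharp_{s_0}(\xi)=0$.

Thus $A_i^\flat$ is supported on $\cR$, while $(A_i)^\sharp_{s_0}$ vanishes on $\cR$. By Proposition \ref{p:positivity}, every $A_i$ is zero. Hence $a_f(\xi_0)=\sum_iA_i(\xi_0)=0$. As $\xi_0$ was arbitrary, $f=0$.
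\end{proof}

\section{The case of a locally split lattice}
\label{s:split}

We finish with the genera for which condition (ii) of Theorem \ref{t:main} is empty.

\begin{cor}
\label{c:split}
Let $L$ have rank $m\geq4$.
\begin{itemize}
\item[(i)] If $L_p$ is split for every $p$, then $S_{m/2+h}(\rho_D)\subset\Theta_{m/2+h}$ for every $h\geq0$. This applies in particular if $D$ can be generated by $m-3$ elements.
\item[(ii)] If some $L_p$ is not split, then $S_{m/2+h}(\rho_D)\not\subset\Theta_{m/2+h}$ for all large even $h$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{t:main} and Lemma \ref{l:split}.

For (ii), Lemma \ref{l:split} shows that $(p,0)\notin\cR$. The forms in $M_k(\rho_D)$ that are $O(q^{p+1})$ are the sections of a vector bundle on the compactified metaplectic orbifold. The $H^1$ of this bundle vanishes for all large $k$, as it does for any fixed choice of exponents at the cusp \cite[\S2]{CFK}. For such $k$, the coefficients $a_f(n,\gamma)$ with $n<p+1$ can therefore be prescribed arbitrarily, subject to \eqref{eq:parity}. When $h$ is even, take $a_f(p,0)=1$ and all the others equal to $0$. Then $f$ is a cusp form with $a_f^*(p,0)=1$, so $f\notin\Theta_k$.
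\end{proof}

Part (i) is M\"uller's theorem \cite{Muller} when $m$ is even and $m>6$. In the applications below we use Nikulin's existence theorem \cite[Cor.~1.10.2]{Nikulin}: a discriminant form with signature $m$ modulo $8$ and fewer than $m$ generators comes from a lattice of rank $m$.

We first turn to scalar forms. From now on $N$ denotes the level of $D$. The preimage $\widetilde\Gamma_0(N)$ of $\Gamma_0(N)$ in $\Mp_2(\ZZ)$ acts on $\fe_0$ by a character $\chi_D$ (see \cite{Borcherds00}). Let $D_N$ be the group $(\ZZ/N\ZZ)^2$ with the quadratic form $x_1x_2/N$.

\begin{cor}
\label{c:scalar}
Suppose that $L_p$ is split for every $p$, and that $D$ has level $N$ and has $D_N$ as an orthogonal summand. Then every scalar cusp form of weight $k$ and character $\chi_D$ on $\widetilde\Gamma_0(N)$ is a linear combination of the series $\sum_{x\in M}P(x)q^{Q(x)}$, with $M$ in the genus of $L$ and $P$ harmonic of degree $h$.
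\end{cor}

\begin{proof}
A Fourier transform in one variable identifies $\rho_{D_N}$ with the permutation representation of $\SL_2(\ZZ)$ on $(\ZZ/N\ZZ)^2$. It sends $\fe_0$ to a multiple of the indicator function of a cyclic subgroup of order $N$ with stabilizer $\Gamma_0(N)$. The indicator functions of distinct cyclic subgroups of order $N$ are linearly independent, since no two of these subgroups share a generator. Tensoring with nonzero vectors preserves independence. So the vectors $\rho_D(g)\fe_0$, for $g\in\Mp_2(\ZZ)/\widetilde\Gamma_0(N)$, are linearly independent.

Their span therefore contains a unique vector $z$ that has inner product $1$ with $\fe_0$ and is orthogonal to $\rho_D(g)\fe_0$ for all $g\notin\widetilde\Gamma_0(N)$. By uniqueness, $\widetilde\Gamma_0(N)$ acts on $z$ by $\chi_D$. If $\Phi$ is the given scalar cusp form, then
\[
f=\sum_{g\in\widetilde\Gamma_0(N)\backslash\Mp_2(\ZZ)}(\Phi|_kg)\,\rho_D(g)^{-1}z
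\]
lies in $S_k(\rho_D)$ and has $f_0=\Phi$. Now apply Corollary \ref{c:split} and take $\fe_0$-components.
\end{proof}

\begin{ex}
Take $m=8$ and $D=D_N$. Then for every level $N$ and every even $k\geq4$, the space $S_k(\Gamma_0(N))$ lies in the span of the theta series of a single genus of rank $8$ and determinant $N^2$. If $4\mid N$, we may instead take $m=7$ or $m=9$, and add to $D_N$ the discriminant form of $E_7$ or $A_1$ respectively. This gives the same conclusion for Shimura's spaces $S_k(\Gamma_0(N))$ in every half-integral weight $k\geq7/2$, with one genus of determinant $2N^2$ for each class of $2k$ modulo $4$.
\end{ex}

Next let $B$ be a lattice of rank $r$. The theta decomposition
\[
\varphi(\tau,z)=\sum_{\gamma\in B'/B}f_\gamma(\tau)\sum_{x\in\gamma+B}q^{Q(x)}e((x,z)),\qquad z\in B\otimes\CC,
\]
identifies Jacobi cusp forms of weight $k+r/2$ and index $B$ with $S_k(\rho_D)$, where $D=(B'/B,-Q)$. The case $r=1$ is \cite[\S5]{EZ}.

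\begin{cor}
\label{c:jacobi}
Let $d>2r+2$ be a multiple of $8$, and let $h\geq0$. Every Jacobi cusp form of weight $d/2+h$ and index $B$ is a linear combination of the series
\[
\sum_{x\in\Lambda}P(x^\perp)\,q^{Q(x)}e((x,z)).
\]
Here $\Lambda$ runs over the unimodular lattices of rank $d$ with a primitive embedding of $B$, $x^\perp$ is the projection of $x$ to $B^\perp\otimes\RR$, and $P$ is harmonic of degree $h$ on that space.
\end{cor}

\begin{proof}
The form $D$ has signature $d-r$ modulo $8$, and at most $r\leq(d-r)-3$ generators. So it comes from a lattice $L$ of rank $d-r\geq4$, and Corollary \ref{c:split}(i) applies. Given a marked lattice $M$ for $L$, glue $B$ and $M$ along the marking. The result is a unimodular lattice $\Lambda$ in which $B$ is primitive with complement $M$. The Jacobi form that corresponds to $\theta_{M,P}$ is the displayed series.
\end{proof}

In particular, every classical Jacobi cusp form of weight at least $4$, whatever its index, comes from the single lattice $E_8$.

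\begin{rmk}
\label{r:ternary}
When $m=3$, the point $s_0$ is the centre of the functional equation for the Shimura lifts, and part (iii) of Proposition \ref{p:separation} can fail. This obstruction is real: for the ternary lattices attached to maximal orders of prime discriminant, Gross \cite{Gross} showed that an eigenform whose Shimura lift has vanishing central value is missed by the theta series. For Siegel modular forms of higher degree, condition (ii) of Theorem \ref{t:main} still makes sense, but the Ramanujan bound used in Proposition \ref{p:positivity} fails for lifts. We do not know whether the local conditions suffice there once the rank is large.
\end{rmk}

\end{document}
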